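# Topological quantum critical points at every dimerization of the hard-core extended Bose-Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge states can survive the closing of a bulk gap. In the extended Bose-Hubbard model, the evidence for such topological quantum critical points has been numerical. Here we prove that they exist in the half-filled hard-core chain for every dimerization 0 < δJ < J. At these points the neutral bulk gap closes continuously, while the charge gap stays open, the string order stays long ranged, and the edge doublet has an exponentially small splitting. We locate the points in an explicit interval of couplings. For δJ > J/3 we also bound their charge gap and edge localization length in closed form. The proof uses no small parameter.

## Introduction

Symmetry-protected topological phases are normally defined through a bulk gap, yet their edge states can persist at criticality [1–3]. Fraxanet *et al.* [4] found two such topological quantum critical points (TQCPs) in density-matrix renormalization-group calculations for the extended Bose-Hubbard model (EBHM). One separates the topological Mott insulator (TMI) from the charge density wave (CDW) in the half-filled dimerized chain. They proposed that a charge gap protects the edge states there. Related numerical and field-theoretical studies appear in Refs. [5–7].

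A proof must control the charged sector while the neutral sector is gapless, and must exclude a first-order transition. The closest rigorous results concern other settings. Aizenman, Duminil-Copin and Warzel proved Néel order in the *undimerized* XXZ chain [8]. Aoun, Dober and Glazman proved that the *classical isotropic* Ashkin-Teller model has two distinct transitions when its four-spin coupling dominates [9], extending Pfister's comparison with the Ising model [10]. Lee-Yang methods have given spectral gaps *in an external field* [11]. To our knowledge, no TQCP of the EBHM has been established rigorously.

We prove that the half-filled TQCP exists in the hard-core limit, at every dimerization. Correlation inequalities control the charged sector on both sides of the transition and at the transition itself. A four-point inequality derived from the Lee-Yang theorem then forces the neutral gap to close. Complete proofs are in the Supplemental Material (SM).

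## Model

We consider hard-core bosons on $L=2m$ sites,

$$H(a,b)=-\sum_{i=1}^{L-1}J_i\,(b_i^\dagger b_{i+1}+{\rm h.c.})+V\sum_{i=1}^{L-1}(n_i-\tfrac12)(n_{i+1}-\tfrac12),\tag{1}$$

with $J_i=a$ on odd links and $J_i=b$ on even links. Set $J_\pm=J\pm\delta J$.

The chain $H_{\rm top}=H(J_-,J_+)$ is the $U=\infty$ model of Ref. [4], with the potential on its two end sites adjusted to make particle-hole symmetry exact. Deleting the end sites gives a chain $H_{\rm triv}=H(J_+,J_-)$ with the same bulk. We use it to measure bulk gaps without edge contributions.

Let $E_0<E_1\le E_2$ be the lowest levels at particle number $N=m$. We define

- $\Delta E_{\rm edge}=E_1-E_0$ for $H_{\rm top}$;
- $\Delta E_{\rm bulk}=E_1-E_0$ for $H_{\rm triv}$;
- $\Delta E_{\rm charge}=E_0(m+1)+E_0(m-1)-2E_0(m)$ for $H_{\rm triv}$, where $E_0(N)$ is the lowest energy with $N$ particles.

With $Z_i=(-1)^i(2n_i-1)$, the string correlator in the ground state of $H_{\rm top}$ is

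$$\mathcal O_z(i,j)=\langle Z_{2i}Z_{2i+1}\cdots Z_{2j-1}\rangle,\qquad 1\le i<j\le m.$$

Positive constants $c,C$ never depend on $L$.

## Topological protection at n̄ = 1/2

The first result holds whether or not the bulk is gapped.

**Theorem 1.** *Let $0<\delta J<J$ and $V>2J_-$. There is $\xi<\infty$ such that, for all large $L$:*

*(a) $\Delta E_{\rm charge}\ge c$.*

*(b) $\mathcal O_z(i,j)\ge c$ for all $i<j$.*

*(c) For all $t\ge0$,*
$$\langle Z_1e^{-t(H_{\rm top}-E_0)}Z_1\rangle\ge c\exp(-Cte^{-L/\xi}).$$
*In particular, $\Delta E_{\rm edge}\le Ce^{-L/\xi}$.*

*If $V>4J_-$, then*
$$\Delta E_{\rm charge}\ge V-4J_-,\qquad \Delta E_{\rm edge}\le 2J_-\,(4J_-/V)^{L/2-1}.\tag{2}$$

*All these bounds persist if, link by link, weak hoppings are lowered to any positive values and strong hoppings are raised.*

Part (c) ties the degeneracy to the edge: the density on the first site has finite spectral weight at exponentially small energies. The last statement shows that neither translation nor inversion symmetry is needed.

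## Critical points at n̄ = 1/2

The second result places a gapless transition inside the range of Theorem 1. The gap $\Delta E_{\rm bulk}$ is nonincreasing in $L$ (SM, S2), and we call its limit $\Delta_\infty$.

**Theorem 2.** *Fix $0<\delta J<J$. The half-line $V\ge2J_+$ is the disjoint union of two relatively open sets, TMI and CDW, and a nonempty compact set*
$$\mathcal C\subset(2J_+,\,4J_+].$$
*The TMI set contains $V=2J_+$, and the CDW set contains every $V>4J_+$.*

*(a) In the TMI set, $\Delta_\infty>0$.*

*(b) In the CDW set, $H_{\rm triv}$ breaks particle-hole symmetry: $\Delta E_{\rm bulk}\le Ce^{-cL}$ and $\langle Z_1Z_L\rangle\ge c$.*

*(c) At each $V_c\in\mathcal C$, both $E_1-E_0$ and $E_2-E_0$ of $H_{\rm triv}$ tend to zero as $L\to\infty$. For $V$ near $V_c$,*
$$\Delta_\infty(V)\le C\,|V-V_c|^{1/6}.\tag{3}$$

*(d) At $V=V_c$, every larger dimerization below $J$ has property (a), and every smaller positive dimerization has property (b).*

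Equation (3) excludes a level crossing out of a gapped TMI. The vanishing of $E_2-E_0$ excludes a CDW doublet with a gap above it. Since $V_c>2J_+>2J_-$, Theorem 1 applies at $V_c$. **Every point of $\mathcal C$ is therefore a TQCP.**

## Detection of a TQCP

Both $\mathcal O_z$ and the edge occupations can be read from density snapshots, as proposed in Ref. [4]. The longest string gives a two-site signature. Since $\prod_iZ_i=1$ at half filling, Theorem 1(b) implies
$$\langle(2n_1-1)(2n_L-1)\rangle\le-c$$
in $H_{\rm top}$, including at criticality.

For $\delta J>J/3$, all of $\mathcal C$ lies in the range of Eq. (2). At the dimerization $\delta J=J/2$ studied in Ref. [4], the hard-core chain obeys
$$3J<V_c\le6J,\qquad \Delta E_{\rm charge}\ge V_c-2J>J,\qquad \xi_e\le\frac{2}{\ln(V_c/2J)}<5.$$
Here $\xi_e$ is the decay length of $\Delta E_{\rm edge}$ in lattice spacings.

## Discussion and outlook

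We have proved that the hard-core TMI ends at a gapless point that retains its charge gap, string order and edge states. The proof also explains why these three features occur together. All follow from the exponential decay of one Ashkin-Teller spin, which continues through the transition.

Several observations of Ref. [4] remain unproved. We do not treat finite $U$ or the Haldane insulator at unit filling. We do not obtain Ising exponents or the algebraic decay of correlations, and we do not expect the exponent in Eq. (3) to be sharp. Theorem 2(d) gives at most one critical dimerization for each $V$, but does not show that $\mathcal C$ is a single point for each $\delta J$.

## Supplemental Material

### S1. Two Ashkin-Teller pictures

Put $v=V/2$ and exchange particles and holes on odd sites. In Pauli matrices,
$$H(a,b)=-\tfrac12\sum_i\big[J_i(X_iX_{i+1}-Y_iY_{i+1})+vZ_iZ_{i+1}\big].$$
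The operators $F=\prod X_i$ and $F'=(-1)^m\prod Y_i$ are commuting symmetries, with $FF'=(-1)^{N-m}$. The first is the particle-hole transformation. We label sectors by $(F,F')$.

Following Ref. [7], we map $H$ to the Ashkin-Teller chain
$$\mathsf A=-\tfrac12\sum_j\big[g(\sigma^x_j+\tau^x_j)+v\,\sigma^x_j\tau^x_j\big]-\tfrac12\sum_j\big[k(S_j+T_j)+u\,S_jT_j\big].$$
Here $\sigma_j,\tau_j$ are $z$ components, $S_j=\sigma_{j-1}\sigma_j$, $T_j=\tau_{j-1}\tau_j$ and $\rho_j=\sigma_j\tau_j$. Unless stated otherwise, $u=v$.

*Free picture.* For $1\le j\le m$, set
$$\sigma_j=(-1)^{j-1}Y_1\cdots Y_{2j-1},\quad \tau_j=X_{2j}\cdots X_{2m},\quad \sigma^x_j=X_{2j-1}X_{2j},\quad \tau^x_j=-Y_{2j-1}Y_{2j}.$$
Then $H(a,b)=\mathsf A$ with free ends, $g=a$ and $k=b$. By the Perron-Frobenius theorem, the ground state $\Omega$ is unique and lies in $(+,+)$. It therefore has $N=m$. Moreover,
$$Y_1=\sigma_1,\qquad Z_1\Omega=i\rho_1\Omega,\qquad Z_{2i}\cdots Z_{2j-1}=\rho_i\rho_j.\tag{S1}$$

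*Wall picture.* Set instead
$$\sigma_j=X_1\cdots X_{2j},\quad \tau_j=(-1)^jY_1\cdots Y_{2j},\quad \sigma^x_j=-Y_{2j}Y_{2j+1},\quad \tau^x_j=X_{2j}X_{2j+1}.$$
Then $H(a,b)=\mathsf A$ with $g=b$ and $k=a$, between frozen walls $(\sigma_0,\tau_0)=(1,1)$ and $(\sigma_m,\tau_m)=(F,F')$.

Conjugation by $Z_1$ reverses both spins on the left wall, and conjugation by $Y_1$ reverses $\sigma$ there. The resulting Hamiltonians have positive ground states, which overlap $\Omega$. Hence the imaginary-time autocorrelations of $Z_1$ and $Y_1$ decay at rates equal to the lowest excitation energies in $(-,-)$ and $(-,+)$, respectively. The sectors $(-,+)$ and $(+,-)$ are isospectral and contain all states with $N=m\pm1$. So $\Delta E_{\rm charge}$ is at least twice the decay rate for $Y_1$.

Write $\gamma_m(a,b)=E_1-E_0$ for $H(a,b)$.

**Lemma 1.** *The energy $E_0(N)$ is convex in $N$. The gap $\gamma_m$ is attained by a state with $F=-1$, so it equals the decay rate of $\langle Z_1(t)Z_1(0)\rangle$.*

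*Proof.* Define heights $h_i\in2\mathbb Z+i$ by $h_i-h_{i-1}=2n_i-1$. Discretize periodic imaginary time in steps $\epsilon$. The path weight is a product of three kinds of factors:

- the constraints $|h_i-h_{i-1}|=1$;
- the interactions $\exp[-\epsilon V(h_{i+1}-h_{i-1})^2/8]$;
- the weights $1$, $\epsilon J_i$ or $0$, according as $h_i$ changes in one step by $0$, by $\pm2$ or by more.

Each is a log-concave function of a height difference, so the weight satisfies the FKG lattice condition [12].

Apply the four-functions theorem [12] to the boundary values $(h_0,h_L)=(0,r+4)$ and $(2,r+2)$. Their minimum and maximum both have $h_L-h_0=r+2$. Thus the partition function is log-concave in $N$, and $E_0(N)$ is convex.

At $N=m$, fix $h_0=0$ and let $P=\sum_ih_i$. For any real function $f$ of the heights, $CP\pm f$ is increasing when $C$ is large. The FKG inequality then gives
$$\langle f(t);f(0)\rangle\le C^2\langle P(t);P(0)\rangle.$$
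Every real state at $N=m$ has the form $f\Omega$, and $P\Omega$ is odd under $F$. ∎

### S2. Correlation inequalities

Discretize time in $\mathsf A$, with $1/\epsilon$ a large integer. Use the single-site transfer matrix $1+\frac\epsilon2[g(\sigma^x+\tau^x)+v\sigma^x\tau^x]$. Each edge of $\mathbb Z\times\epsilon\mathbb Z$ then has weight proportional to $\exp[K(S+T)+K'ST]$, where

- $K=\epsilon k/2$ and $K'=\epsilon u/2$ on horizontal edges;
- $e^{-4K}=\epsilon v/2$ and $e^{-4K'}=\epsilon g^2/(2v)$ on vertical edges.

All couplings are ferromagnetic. All estimates below are uniform in $\epsilon$, and we state them in the limit $\epsilon\to0$. In a finite box, expectations converge together with their derivatives in the couplings.

The Griffiths (GKS) inequalities [13] say that products of spins have nonnegative expectations and covariances. Their expectations increase with $k$ and $u$, with the size of a free system, and when spins are frozen to $+$. They decrease with $g$. By (S1), $\gamma_m(a,b)$ is therefore nondecreasing in $a$ and nonincreasing in $b$ and $m$.

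Let $\theta_{l,T}$ be $\langle\sigma\rangle$ at the centre of $[-l,l]\times[-T,T]$, with all boundary spins $+$. Put $\theta_n=\theta_{n,n}$, which decreases to a limit $\theta_\infty$. We write **ED$(g,k)$** if $\theta_n$ decays exponentially.

We also use Lebowitz's inequality [14]. Suppose the couplings of $\langle\cdot\rangle$ dominate the absolute values of those of $\langle\cdot\rangle'$. Then, for products of spins $A$ and $B$,
$$d(A):=\langle A\rangle-\langle A\rangle'\ \ge\ \big|\langle B\rangle\langle AB\rangle'-\langle AB\rangle\langle B\rangle'\big|.\tag{S2}$$

**Lemma 2.** *For a product of spins $O$, in a free chain or a box with $+$ boundary,*
$$\partial_u\langle O\rangle\le C\,\partial_k\langle O\rangle.$$
*The constant is independent of $O$ and of the volume, and is locally uniform for $k>0$.*

*Proof.* Take $A=S$ and $B=T$ on one edge in (S2). This gives $\langle T\rangle\,d(ST)\le d(S)+d(T)$. Let the two measures differ by an infinitesimal coupling to $O$. Then
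$$\langle T\rangle\langle O;ST\rangle\le\langle O;S\rangle+\langle O;T\rangle.$$
By GKS, $\langle T\rangle$ is at least its value for two columns over a unit time interval, which is positive. Sum over horizontal edges. ∎

The next lemma adapts the surface-tension argument of Lebowitz and Pfister [15].

**Lemma 3.** *For $k'>k$, we have $\gamma_m(k',g)\ge2\,\theta_\infty(g,k)^2\,(k'-k)$.*

*Proof.* In the wall picture, let $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ be the ground states of $(+,+)$ and $(-,-)$. The ratios $r_j=\langle\sigma_j\rangle'/\langle\sigma_j\rangle$ run from $r_0=1$ to $r_m=-1$. By the Hellmann-Feynman theorem, the symmetry $\sigma\leftrightarrow\tau$ and (S2),
$$\partial_k\gamma_m=\sum_jd(S_j)\ge\sum_j\langle\sigma_{j-1}\rangle\langle\sigma_j\rangle\,|r_j-r_{j-1}|\ge2\theta_\infty^2.$$
Integrate, using that $\theta_\infty$ increases with $k$. ∎

### S3. Cluster representation

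Assume $g\le v$ and $k\le u$. Each edge weight is proportional to
$$\big[1-\pi+\pi\,\mathbf 1_{S=T=1}\big]\big[1-\pi'+\pi'\,\mathbf 1_{ST=1}\big].$$
On horizontal edges, $1-\pi=e^{-2\epsilon k}$ and $1-\pi'=e^{-\epsilon(u-k)}$. On vertical edges, $1-\pi=\epsilon v/2$ and $1-\pi'=g/v$.

Expanding the product gives the random-cluster representation of Refs. [9,16]. It is a measure $\phi$ on two edge configurations $\omega,\omega'$. Its weight is the Bernoulli weight with parameters $\pi,\pi'$, multiplied by $2^{\mathcal N(\omega)+\mathcal N(\omega\cup\omega')}$. Here $\mathcal N$ counts clusters, and all frozen spins form one vertex.

The spin $\sigma$ is constant on clusters of $\omega$, and $\rho$ is constant on those of $\omega\cup\omega'$. Connections below always refer to $\omega$. Thus $\theta_{l,T}$ is the probability that the centre is connected to the boundary.

Cluster counts are supermodular, so $\phi$ satisfies the FKG lattice condition. In particular, under any conditioning outside a rectangle, the measure inside is dominated by the one with frozen boundary.

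Given all other variables, an edge of $\omega$ is open with probability between $\pi/(4-3\pi)$ and $\pi$. Hence $\theta_1<1$, and a unit vertical segment is entirely open with probability at least $c$. By FKG, a connection from such a segment is at most $C$ times as likely as one from its endpoint.

**Lemma 4.** *Let $g,k\le v$. There is a locally uniform $\eta_0>0$ such that ED$(g,k)$ holds whenever $lT\,\theta_{l,T}<\eta_0$ for some integers $l,T\ge2$. Consequently ED is an open condition in this range, with a locally uniform rate.*

*Proof.* Tile the plane by $l\times T$ blocks. Call a block bad if it is connected to the boundary of the $5\times5$ array centred on it. A block contains $lT$ unit segments. So, given everything outside its array, it is bad with probability at most $ClT\theta_{l,T}$.

A connection of diameter $n$ requires a path of order $n/(l+T)$ bad blocks. A fixed fraction of these have disjoint arrays, and the Peierls bound gives exponential decay.

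Conversely, ED implies the criterion with $l=T$ large, and $\theta_{l,T}$ is continuous in the couplings. ∎

**Lemma 5.** *If $g,k\le v$ and ED$(g,k)$ holds, then $H(k,g)$ satisfies Theorem 1(b,c).*

*Proof.* In the wall picture, the string is $\prod_{r=i}^{j-1}\sigma^x_r\tau^x_r$. Inserting it at time zero reverses $S$ and $T$ on a row of vertical edges and leaves $ST$ unchanged. Its expectation is the probability that no open cycle uses an odd number of these edges.

Put $d_r=\min(r-i+1,\,j-r)$. Consider the event that no point $(r,0)$ with $i\le r<j$ is connected to distance $d_r$. On this event, a cycle using a reversed edge stays within columns $i,\dots,j-1$, so it uses an even number of them. By FKG,
$$\mathcal O_z(i,j)\ge s:=\prod_{d\ge1}(1-\theta_d)^2>0.$$

Next, $\langle Z_1(t)Z_1(0)\rangle$ is obtained by reversing the left wall during $[0,t]$. It equals the probability that this part of the wall is not connected to the rest of the boundary. Three decreasing events together ensure this:

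1. No interior point at time $0$ is connected to the boundary.
2. No interior point at time $t$ is connected to the boundary.
3. No point of the middle column during $[0,t]$ is connected to a wall.

The first two each have probability at least $s$, by the preceding argument with $i=1$ and $j=m$. In the third, each unit segment fails with probability at most $Ce^{-cm}$. FKG gives the lower bound $s^2(1-Ce^{-cm})^{t+1}$ for large $m$. ∎

### S4. A dichotomy

We use two results of Duminil-Copin, Raoufi and Tassion [17].

- *Theorem 1.1.* For a measure satisfying the FKG lattice condition, an increasing indicator $f$ and a decision tree determining it, ${\rm Var}f\le\sum_e\delta_e\,{\rm Cov}(f,\omega_e)$. Here $\delta_e$ is the probability that variable $e$ is queried.
- *Lemma 3.1.* Let a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions satisfy $f_n'\ge cnf_n/\Sigma_n$, where $\Sigma_n=\sum_{l<n}f_l$. Then $f_n$ decays exponentially below some threshold and has a positive limit above it.

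**Lemma 6.** *Let $g\le v$, $0<k<v$ and $k'>k$. Then ED$(g,k)$ holds or $\inf_m\gamma_m(k',g)>0$.*

*Proof.* Choose $k<k^*<\min(k',v)$. If $\theta_\infty(g,k^*)>0$, Lemma 3 gives the second alternative. So assume that it vanishes.

For $\lambda\in[\frac12,1]$, take site couplings $\lambda^{-1/2}(g,v)$ and bond couplings $\lambda^{1/2}(k^*,v)$. Write $\Lambda_n=[-n,n]^2$. Let $f_n(\lambda)$ be the probability of $\{0\leftrightarrow\partial\Lambda_n\}$ in $\Lambda_{2n}$ with frozen boundary, and put $f_0=1$. Then $\theta_{2n}\le f_n\le\theta_n$.

For each $1\le r\le n$, this event is decided by exploring the clusters of $\partial\Lambda_r$ inside $\Lambda_n$. A vertex at sup-distance $x$ from $\partial\Lambda_r$ is reached with probability at most $f_{\lfloor x/2\rfloor}$. Averaging over $r$, an edge is queried with probability at most $8\Sigma_n/n$. Therefore
$$f_n(1-f_n)\le\frac{8\Sigma_n}{n}\sum_e{\rm Cov}\big(\mathbf 1_{0\leftrightarrow\partial\Lambda_n},\omega_e\big).$$

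On every edge, $\partial_\lambda\ln[\pi/(1-\pi)]\ge\frac12$, and $\pi'$ is nondecreasing in $\lambda$. All covariances are nonnegative, and $f_n\le\theta_1<1$. Hence $f_n'\ge cnf_n/\Sigma_n$. Since $f_n(1)\to0$, the decay is exponential for every $\lambda<1$.

Rescaling time, we obtain exponential decay for site couplings $(g,v)$ and bond couplings $\lambda(k^*,v)$. By Lemma 2, $\theta_n$ does not decrease when the bond couplings change from $(k,v)$ to $(k+C\eta,\,v-\eta)$. For small $\eta>0$, these are dominated by $\lambda(k^*,v)$ with $\lambda=1-\eta/v$. This proves ED$(g,k)$. ∎

### S5. Proof of Theorem 1

For $v\ge a,b$, the chain obeys the Asano-Suzuki-Fisher Lee-Yang theorem [18]. We use it in two forms.

- The zeros of ${\rm Tr}\,e^{-\beta(H-\eta M)}$ in $\eta$ are purely imaginary, where $M=\sum_iZ_i$.
- For arbitrary space-time points $p_r$, the time-ordered expectation $\langle\prod_r(1+z_rZ(p_r))\rangle$ is nonzero when all ${\rm Re}\,z_r>0$.

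The second form follows from the same contraction of Trotter factors as the first. It passes to the ground state by Hurwitz's theorem.

**Lemma 7.** *If $0<a<v$, then $\inf_m\gamma_m(a,a)=0$.*

*Proof.* Suppose $\gamma_m\ge\gamma>0$ for all $m$. The partition function is even in $\eta$ and has imaginary zeros. Its Hadamard product is therefore bounded by the Gaussian with the same second derivative [19]. Letting $\beta\to\infty$, the lowest energy $E(\eta)$ of $H-\eta M$ satisfies
$$E_0-E(\eta)\le\eta^2\sum_{n>0}\frac{|\langle n|M|\Omega\rangle|^2}{E_n-E_0}\le\frac{\eta^2}{2\gamma^2}\big\langle[M,[H,M]]\big\rangle\le\frac{CL\eta^2}{\gamma^2}.$$

For anisotropy $v/a>1$, the infinite uniform chain has a ground state with $\langle Z_i\rangle=M_0>0$ for all $i$ [8]. Its restriction to $L$ sites has energy at most $E_0+C$, because replacing it there by $\Omega$ affects only two further links. As a trial state it gives
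$$E_0-E(\eta)\ge\eta M_0L-C.$$
The two bounds conflict for small $\eta>0$ and large $L$. ∎

Given $k<\min(g,v)$, choose $k<a<\min(g,v)$. Lemma 6 with $k'=a$, together with Lemma 7, gives ED$(a,k)$. By GKS,
$${\rm ED}(g,k)\quad\text{holds whenever}\quad0<k<\min(g,v).\tag{S3}$$

*Part (a).* In the free picture of $H_{\rm triv}$, GKS bounds the autocorrelation of $Y_1=\sigma_1$ by $\theta_{\lfloor t\rfloor}(J_+,J_-)$. This decays exponentially by (S3).

*Parts (b,c).* Lemma 5 and (S3) prove them for $H(J_-,\min(J_+,v))$. By (S1) and GKS, both correlators increase when the even hoppings are raised to $J_+$.

*Equation (2).* We compare with the open Ising chain $-\sum(h\sigma^x_j+K\sigma_{j-1}\sigma_j)$, in the spirit of Ref. [10]. Its single-particle energies are the singular values of the bidiagonal matrix with diagonal $2h$ and off-diagonal $2K$ [20].

In the free picture of $H_{\rm triv}$, send all couplings of $\rho$ to infinity. This increases the autocorrelation of $\sigma_1$ and leaves an Ising chain with $h=v/2$ and $K=J_-$. Its singular values are at least $v-2J_-$, which gives the charge-gap bound.

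In the free picture of $H(a,b)$, lower $b$ to zero. Each $\sigma^x_j\tau^x_j$ is then conserved and equals $1$ in the ground state. The spin $\rho$ forms an Ising chain with $h=a$ and $K=v/2$. The test vector with entries $(-2a/v)^{j-1}$ bounds the smallest singular value, so
$$\gamma_m(a,b)\le2a\,(2a/v)^{m-1}.\tag{S4}$$
Taking $a=J_-$ completes Eq. (2).

The final statement of Theorem 1 follows by applying GKS link by link to (S1). ∎

### S6. Closing of the neutral gap

Throughout this section, $H=H_{\rm triv}$ and $V\ge2J_+$.

**Lemma 8.** *For four space-time points, let $G_{rs}=\langle Z(p_r)Z(p_s)\rangle$, and let $G_{1234}$ be the four-point function. These are nonnegative, and*
$$\Big|\sqrt{G_{1234}}-\sqrt{G_{12}G_{34}}\Big|\le R:=\sqrt{G_{13}G_{24}}+\sqrt{G_{14}G_{23}}.\tag{S5}$$

*Proof.* Odd correlations vanish by symmetry. A negative $G_{rs}$ or $G_{1234}$ would give the corresponding Lee-Yang polynomial a zero with all variables positive.

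With $z_r=-ix_r$, the real polynomial
$$\mathcal P=1-\sum_{r<s}G_{rs}x_rx_s+G_{1234}\,x_1x_2x_3x_4$$
has no zero when all ${\rm Im}\,x_r>0$. Such multi-affine polynomials satisfy $\partial_1\mathcal P\,\partial_2\mathcal P\ge\mathcal P\,\partial_1\partial_2\mathcal P$ at real arguments [21]. Explicitly,
$$G_{12}+G_{13}G_{23}x_3^2+G_{14}G_{24}x_4^2+G_{34}G_{1234}x_3^2x_4^2\ \ge\ \big(G_{1234}+G_{12}G_{34}-G_{13}G_{24}-G_{14}G_{23}\big)x_3x_4.$$
Divide by $x_3x_4>0$ and minimize separately over $x_3/x_4$ and $x_3x_4$. The left side becomes
$$2\sqrt{G_{12}G_{34}G_{1234}}+2\sqrt{G_{13}G_{24}G_{14}G_{23}}.$$
Rearranging gives the square of (S5). ∎

Inequality (S5) plays the role that the Lebowitz four-point inequality has in the classical proof of continuity of the mass gap [22].

**Lemma 9.** *On a bounded interval of $V$, there are $c,\gamma_0>0$ with the following property. If $\gamma_m\ge\gamma$ at $V$, with $0<\gamma\le\gamma_0$, then $\gamma_m\ge c\gamma$ at every $V'\ge2J_+$ with $|V'-V|\le c\gamma^6$.*

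*Proof.* Let $d(p,q)$ be the $\ell^1$ space-time distance. For $0<\alpha\le1$ and a cutoff $D$, set
$$w(p,q)=(1+d)^{-3}e^{-\alpha\min(d,D)},\qquad W(V)=\sup_{p,q}\frac{G(p,q)}{w(p,q)^2}\ge1.$$
A finite chain is gapped, so $W$ is finite and locally Lipschitz.

For $r=(i,t)$ and $r'=(i+1,t)$, first-order perturbation theory gives
$$\partial_VG(p,q)=\tfrac14\sum_i\int dt\;\big\langle Z(p)Z(q)\,;\,Z(r)Z(r')\big\rangle.$$
By (S5), the integrand has modulus at most $R\,(2\sqrt{G(p,q)}+R)$, where
$$R\le W\big[w(p,r)w(q,r')+w(p,r')w(q,r)\big].$$

The weight $(1+d)^{-3}$ is integrable in two dimensions, and $\min(d,D)$ obeys the triangle inequality. Hence $w*w\le Cw$ and $w^2*w^2\le Cw^2$. It follows that $|\partial_VG|\le CW^2w^2$. Thus $1/W$ is Lipschitz in $V$, uniformly in $m$, $\alpha$ and $D$.

The charge gap is uniformly positive on the interval, by (S3) and Lemma 4. By Lemma 1, for small $\gamma_0$ the gap at $V$ in the full Hilbert space is then at least $\gamma$. The exponential clustering theorem for gapped chains [23], with the spectral bound $G\le e^{-\gamma|t|}$ for time separation $t$, gives $G\le Ce^{-c\gamma d}$.

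Choosing $\alpha$ as a small multiple of $\gamma$, we get $W(V)\le C\gamma^{-6}$. Therefore $W(V')\le2C\gamma^{-6}$ for $|V'-V|\le c\gamma^6$. Letting $D\to\infty$ shows that $\langle Z_1(t)Z_1(0)\rangle$ decays at $V'$ with rate at least $2\alpha$. Lemma 1 concludes the proof. ∎

The next lemma excludes a gap above a nearly degenerate doublet. Its second step is a version of the incompatibility of order and disorder parameters [24].

**Lemma 10.** *Suppose $\gamma_m\to0$. Suppose also that, for infinitely many $m$, all $F$-even excitations at $N=m$ have energy at least $\gamma>0$. Then ED$(J_-,J_+)$ holds.*

*Proof.* By Lemma 1 and Theorem 1(a), after reducing $\gamma$ the whole sector $(+,+)$ has gap at least $\gamma$ for these $m$.

*Step 1: long-range order.* Fix $\ell$ with $\gamma_\ell<\gamma/4$. For this length, the autocorrelation of $\rho_1$ in the free picture is at least $c_0e^{-\gamma t/4}$, with $0<c_0\le1$. By GKS, the same bound holds for $\rho_1$ and $\rho_m$ whenever $m\ge\ell$.

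In the sector $(+,+)$, the operator $Q=Z_1Z_{2m}$ equals $\rho_1\rho_m$. GKS and the gap give
$$c_0^2e^{-\gamma t/2}\le\langle Q(t)Q(0)\rangle\le\langle Q\rangle^2+e^{-\gamma t}.$$
Choosing $e^{-\gamma t/2}=c_0^2/2$ yields $\langle Q\rangle\ge c_0^2/2$.

*Step 2: decay of the dual order.* The operator $B=X_1\cdots X_{2j}$, with $j=\lfloor m/2\rfloor$, anticommutes with $Q$. For real $s$, write $B_s=e^{iHs}Be^{-iHs}=BU_s$. Then
$$\partial_sU_s=iU_s\,e^{iHs}(BHB-H)e^{-iHs},$$
and $BHB-H$ acts on a single central link. The Lieb-Robinson bound [23] gives
$$\|\{B_s,Q\}\|=\|[U_s,Q]\|\le Ce^{-cm}\qquad\text{for }|s|\le cm.$$

On the other hand, $\langle\{B_s,Q\}\rangle$ equals $2\langle B\rangle\langle Q\rangle$ plus terms with frequencies of modulus at least $\gamma$ and total weight at most $2$. Average over a Gaussian in $s$ of variance $m$. Together with Step 1, this gives $|\langle B\rangle|\le Ce^{-cm}$.

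*Step 3: the finite-size criterion.* In the wall picture, $B=\sigma_j$ and $(g,k)=(J_-,J_+)$. By GKS, the all-plus state has squared overlap $\langle\prod_r(1+\sigma_r)(1+\tau_r)/4\rangle\ge4^{-m}$ with $\Omega$. Take $T=\lceil2m/\gamma\rceil$. Monotonicity in the domain and the gap give
$$\theta_{m,T}\le\langle B\rangle+C\,2^me^{-\gamma T}\le Ce^{-cm}.$$
Lemma 4 applies for large $m$. ∎

### S7. Proof of Theorem 2

On the half-line $V\ge2J_+$, define the TMI set by $\Delta_\infty>0$ and the CDW set by ED$(J_-,J_+)$. Lemma 5 gives property (b) on the CDW set, so the two sets are disjoint. They are relatively open by Lemmas 9 and 4.

*The point $V=2J_+$ is in the TMI set.* Here $g=v$ in the free picture. By Lemma 2 and GKS, the autocorrelation of $\rho_1$ does not decrease when the bond couplings change from $(J_-,v)$ to $(v',v')$, for some $v'<v$ close to $v$.

The resulting model is symmetric under permutations of $\sigma,\tau,\rho$. Its $\rho_1$ autocorrelation thus equals that of $\sigma_1$, which is at most $\theta_{\lfloor t\rfloor}(v,v')$ by GKS. This decays exponentially by (S3), so $\Delta_\infty>0$.

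*Every $V>4J_+$ is in the CDW set.* Choose $J_+<k'<v/2$. By (S4), $\gamma_m(k',J_-)\to0$. Lemma 6 then gives ED$(J_-,J_+)$.

The half-line is connected. Hence the complement $\mathcal C$ of the two sets is nonempty, closed and contained in $(2J_+,4J_+]$.

*Part (c).* At $V_c\in\mathcal C$ we have $\gamma_m\to0$, and ED$(J_-,J_+)$ fails. By Lemma 1 the lowest odd excitation energy tends to zero, and by Lemma 10 so does the lowest even one. Thus $E_2-E_0\to0$.

Since $\Delta_\infty(V_c)=0$, Lemma 9 forces
$$c\,\min(\Delta_\infty(V),\gamma_0)^6\le|V-V_c|.$$
For $V$ near $V_c$, this is Eq. (3).

*Part (d).* Since ED$(J_-,J_+)$ fails, Lemma 6 gives $\inf_m\gamma_m(k',J_-)>0$ for every $k'>J_+$. By GKS, this persists when $J_-$ is lowered. That covers every larger dimerization.

Since $\inf_m\gamma_m(J_+,J_-)=0$, Lemma 6 gives ED$(J_-,k)$ for every $0<k<J_+$. By GKS, this persists when $J_-$ is raised. Lemma 5 then covers every smaller dimerization. ∎
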